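\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\logq{\log_Q}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\tp{T^{\mathrm p}}
\newcommand\ts{T^{\mathrm s}}
\newcommand\tps{T^{\mathrm{ps}}}
\newcommand\tx{T^{*}}

\begin{document}
\title[Sharp estimates for the largest triangular submatrix]
{Sharp estimates for the superboolean rank and the largest triangular
submatrix of a random matrix}
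\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izhakian, Janson and Rhodes found the leading term of the size of the largest
(permuted, special) triangular submatrix of a random matrix. We show that each
of their four variables is concentrated on two consecutive values, which we
locate, and that this holds almost surely. More generally, we let the matrix be
rectangular and the distribution of the entries vary, and determine the size up
to rounding and an error $o(1/p)$, where $p$ is the probability of a non-zero
entry. For the rank of an $n\times n$ boolean matrix this covers the whole range
$np\to\infty$, $1-p=n^{-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an $n_1\times n_2$ matrix $X=(x_{ij})$ with independent, identically
distributed entries, equal to $0$ with probability $p_0>0$ and to $1$ with
probability $p_1>0$. Other values are allowed, and may be merged into one; we
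call $X$ \emph{boolean} if $p_0+p_1=1$. Put $p=1-p_0$ and $Q=1/p_0$. Our aim is
to locate precisely the size of the largest triangular submatrix of $X$, in the
four senses introduced by Izhakian, Janson and Rhodes \cite{IJR}.

\begin{definition}
A square matrix is \emph{triangular} if it vanishes above the diagonal, and
\emph{special triangular} if in addition its diagonal entries are $1$. It is
\emph{permuted} [special] triangular if it becomes [special] triangular after
reordering its rows and, independently, its columns. We write $T$, $\ts$, $\tp$
and $\tps$ for the largest size of a submatrix of $X$ that is, respectively,
triangular, special triangular, permuted triangular and permuted special
triangular, and $\tx$ for any one of them. We call $T$ and $\ts$ the
\emph{ordered} versions. A subscript $n$ means that $n_1=n_2=n$.
\end{definition}

The variable $\tps$ is the superboolean rank of $X$; see \cite{IJR} for the
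algebraic background. The main theorem of \cite{IJR} states that
$\tx_n/\logq n\to2+\sqrt2$ in probability when $p_0$ and $p_1$ are fixed. Four
problems are posed there: to find the lower order terms and compare the four
versions, to decide whether there is concentration on two values, to prove
almost sure convergence, and to treat $p_0$ and $p_1$ depending on $n$. We
address all four.

The permuted versions involve a constant. Let $P_q$ be the probability that a
$q\times q$ matrix with entries distributed as above is permuted triangular (for
$\tp$) or permuted special triangular (for $\tps$), and let
\begin{equation}\label{theta}
\theta_q=P_q\,Q^{\binom q2}/q!^2,\qquad
\theta=\lim_{q\to\infty}\theta_q^{1/q}.
\end{equation}
We write $\theta^{\mathrm p}$ and $\theta^{\mathrm{ps}}$ for the two limits.
Lemma~\ref{Ltheta} shows that they exist and are positive, and that
$\theta^{\mathrm{ps}}=p_1/\rho$, where $\rho$ is the least positive zero of
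\begin{equation}\label{defexp}
\sum_{j\ge0}p_0^{\binom j2}\frac{(-x)^j}{j!}.
\end{equation}
We have no closed form for $\theta^{\mathrm p}$, but the lemma bounds the rate
of convergence in \eqref{theta}.

\begin{theorem}\label{T1}
Fix $p_0$ and $p_1$, and take the $n\times n$ matrices to be the upper left
corners of one infinite random matrix. With $L=\logq n$, let
\begin{align*}
t_n&=(2+\sqrt2)\Bigl(L-\logq L+\logq\frac{e}{1+\sqrt2}\Bigr)+\frac12,\\
t^{\mathrm s}_n&=t_n+\logq p_1,\\
t^{\mathrm p}_n&=(2+\sqrt2)L-\sqrt2\logq(L/e)+\logq\theta^{\mathrm p}+\frac12,\\
t^{\mathrm{ps}}_n&=(2+\sqrt2)L-\sqrt2\logq(L/e)+\logq(p_1/\rho)+\frac12.
\end{align*}
Then, in each version and for every $\eps>0$, almost surely
\[
\floor{t^*_n-\eps}\le\tx_n\le\floor{t^*_n+\eps}\qquad\text{for all large }n.
\]
\end{theorem}

This settles the first three problems. In particular, almost surely
$T_n-\ts_n=O(1)$ and $\tp_n-\tps_n=O(1)$, whereas
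$\tp_n-T_n=2\logq\logq n+O(1)$.

Theorem~\ref{T1} follows from an estimate that is uniform in the parameters. Let
\[
\omega=1\ \text{ for $T$ and $\tp$},\qquad
\omega=1/p_1\ \text{ for $\ts$},\qquad
\omega=p/p_1\ \text{ for $\tps$}.
\]
Thus $\omega\ge1$. With $x_+=\max(x,0)$, define
\begin{gather*}
\gamma=\logq\omega,\qquad a_i=\logq(pn_i),\qquad b=a_1+a_2-\gamma,\qquad K=pb,\\
\bar u_i=(b-a_i)_+,\qquad v=\sqrt{b^2-\bar u_1^2-\bar u_2^2},\qquad
\bar k=b+v,\qquad \bar d=\bar k-\bar u_1-\bar u_2.
\end{gather*}
Finally, let $\psi(x)=x\logq(e/(px))$, with $\psi(0)=0$, and put
$t=\bar k+G/v$, where
\[
G=\frac{\bar d}2+
\begin{cases}
\psi(\bar u_1+\bar d)+\psi(\bar u_2+\bar d)&\text{for $T$ and $\ts$},\\
\psi(\bar u_1)+\psi(\bar u_2)+\bar d\logq(\theta\omega/p^2)
&\text{for $\tp$ and $\tps$}.
\end{cases}
\]

\begin{theorem}\label{T2}
For every $\eta\in(0,1/2]$ there is a constant $K_0$ with the following
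property. In each version, if $K\ge K_0$ and $\min(a_1,a_2)\ge\eta b$, then with
probability at least $1-e^{-\sqrt K}$,
\[
\floor{t-K^{-1/7}/p}\le\tx\le\floor{t+K^{-1/7}/p}.
\]
Moreover, $t=\bigl(1+O(K^{-1}\log K)\bigr)\bar k$.
\end{theorem}

For square matrices the condition on $a_1,a_2$ always holds with $\eta=1/2$. If
also $\omega=1$, which includes the rank of a boolean matrix, then $K\to\infty$
exactly when $np\to\infty$ and $p_0=n^{-o(1)}$. We record some special cases. As
usual, \emph{w.h.p.} means with probability tending to $1$.

\begin{corollary}\label{C1}
The following hold w.h.p.\ as $n\to\infty$.

\textup{(i)} If $p_0,p_1$ and $\beta>0$ are fixed, $n_1=\floor{n^\beta}$ and
$n_2=n$, then
\[
\tx=\bigl(1+\beta+\sqrt{2\beta}+o(1)\bigr)\logq n.
\]

\textup{(ii)} If $X$ is boolean, $p\to0$ and $np\to\infty$, then
\[
\tps_n=\frac{(2+\sqrt2)\log(np)-\sqrt2\log\log(np)+1+\sqrt2+o(1)}{\log Q}.
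\]

\textup{(iii)} If $X$ is boolean and $p=n^{-\beta}$ with $0<\beta<2/3$ fixed,
then
\[
\ts_n=\Bigl(2-3\beta+\sqrt{(2-3\beta)^2-2(1-2\beta)_+^2}+o(1)\Bigr)n^\beta\log n,
\]
while the other three versions have the larger constant $(2+\sqrt2)(1-\beta)$.
\end{corollary}

The constant $\theta$ is studied in Section~\ref{Stheta}. The two bounds in
Theorem~\ref{T2} are proved in Sections \ref{Supper} and~\ref{Slower}, and the
other results are deduced in Section~\ref{Scor}.

\begin{remark}
Apart from \cite{IJR}, the closest work that we know is by Kalinowski, Kam\v cev
and Sudakov \cite{KKS}. They show that the zero forcing number of $G(n,p)$ is
w.h.p.\ $n-(2+\sqrt2+o(1))\logq(np)$ when $n^{-1/2}\log^2n\le p\le2/3$. They do so
by estimating, to first order, the largest permuted special triangular submatrix
of the adjacency matrix; their upper bound on its size holds down to $p=C/n$. The
problem of varying $p$ is also recalled in \cite{PT}.

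Theorem~\ref{T1} is an analogue of the two-point concentration of the clique
number \cite{BE,Mat}, and Corollary~\ref{C1}(ii) is an analogue of Frieze's
theorem on the independence number \cite{Fr}. We take the first moment method
for corners from \cite{IJR}, the grouping of rows into sets of size about $1/p$
from \cite{KKS}, and the combination of a weak second moment bound with a
concentration inequality from \cite{Fr}, as presented in
\cite[Section~7.1]{JLR}.

The main additional difficulty is that one submatrix may have exponentially many
triangular orderings, which affects the constant term. We therefore count
orderings only up to permutations inside long blocks, and show that two strongly
correlated copies have nearly the same blocks.
\end{remark}

\begin{remark}
The two values in Theorem~\ref{T1} cannot be reduced to one for all $n$. Deleting
a random row and a random column shows that
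$0\le\P(\tx_{n+1}\ge k)-\P(\tx_n\ge k)\le2k/n$. As $n$ increases from $k^2$, the
probability $\P(\tx_n\ge k)$ thus goes from $o(1)$ to $1$ in steps of at most
$2/k$. Hence it is $1/2+o(1)$ for some $n=n(k)$, as $k\to\infty$.
\end{remark}

Theorem~\ref{T2} gives two-point concentration whenever $p\ge2K^{-1/7}$, for
instance for square boolean matrices with $(\log n)^{-1/8}\le p\le1/2$. We do not
prove it for smaller $p$.

\begin{problem}
Does two-point concentration persist for $p=n^{-\beta}$ with $\beta$ small, as it
does for the independence number \cite{BH}?
\end{problem}

\subsection{Notation}
We write $[i,j]$ for an interval of integers and $\log$ for the natural
logarithm. A \emph{line} is a row or a column. A \emph{placement} of size $k$ is
a list $\sigma=(r_1,\dots,r_k;c_1,\dots,c_k)$ of distinct rows and distinct
columns; the lines $r_i$ and $c_i$ have \emph{position} $i$. We put
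\[
U_\sigma=\{(r_i,c_j):i<j\},\qquad D_\sigma=\{(r_i,c_i):1\le i\le k\}.
\]
Implicit constants, and constants $c>0$, are absolute in Section~\ref{Stheta}. In
Sections \ref{Supper} and~\ref{Slower} they depend on $\eta$ only, and $K$ is
assumed to be large. We use freely that $\log Q\ge p$, and that
\begin{equation}\label{elem}
\sum_{i\le r}\binom Ni\le\Bigl(\frac{eN}r\Bigr)^r\quad(0<r\le N),\qquad
\frac{q!}{(q-j)!}\ge\Bigl(\frac qe\Bigr)^j,\qquad
\frac1{j!}\le p^je^{1/p}.
\end{equation}

\section{The constant $\theta$}\label{Stheta}

A union bound over all orderings is too wasteful when $p$ is small, and we use the
following substitute.

\begin{lemma}\label{Lcover}
Let $pk\ge1$. Let $\Sigma$ be a non-empty set of placements of size $k$ that all
use the same lines, and let $\Sigma'$ be another such set. The probability that
$X$ vanishes on $U_\sigma\cup U_{\sigma'}$ for some $\sigma\in\Sigma$ and
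$\sigma'\in\Sigma'$ is at most
\[
e^k(3pk)^{4k}\max_{\sigma\in\Sigma,\,\sigma'\in\Sigma'}
Q^{-|U_\sigma\cup U_{\sigma'}|}.
\]
\end{lemma}

\begin{proof}
Let $g=\floor{1/p}$. Then $\ceil{k/g}\le3pk$ and
$(g-1)\log Q\le(p_0/p)(Q-1)=1$. Let
$U^-_\sigma=\{(r_i,c_j):\ceil{i/g}<\ceil{j/g}\}$. This set omits at most
$k(g-1)/2$ elements of $U_\sigma$, and it takes at most $(3pk)^{2k}$ values as
$\sigma$ ranges over $\Sigma$. Take a union bound over the pairs
$(U^-_\sigma,U^-_{\sigma'})$.
\end{proof}

\begin{lemma}\label{Ltheta}
In both permuted versions the limit $\theta$ exists, and $\theta_q\ge\theta^q$
for all $q$. There is an absolute constant $C$ such that
$1/C\le\theta\omega/p^2\le C$ and
\begin{equation}\label{rate}
\theta_q\le\theta^q\exp\bigl(Cq(pq)^{-1/3}\bigr)\qquad\text{if }pq\ge C.
\end{equation}
Furthermore, $\theta^{\mathrm{ps}}=p_1/\rho$.
\end{lemma}

\begin{proof}
For $\tp$, let $\kappa=2$ and call every ordering of the rows and columns of a
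square matrix \emph{admissible}. For $\tps$, let $\kappa=1$ and call an ordering
admissible if it permutes rows and columns in the same way. Let $A_q$ be the
probability that a $q\times q$ matrix is triangular in some admissible ordering,
and let $\alpha_q=A_qQ^{\binom q2}/q!^\kappa$. For $\tp$ we have
$\theta_q=\alpha_q$. The diagonal of a special triangular matrix is its only
perfect matching of non-zero entries. Hence for $\tps$ we have $P_q=q!\,p_1^qA_q$
and $\theta_q=p_1^q\alpha_q$.

In a square matrix of size $q+q'$, a \emph{cut} is a set of $q$ rows together
with a set of $q$ columns, with the same indices if $\kappa=1$. Let $N$ be the
number of cuts that come first in some admissible triangular ordering. Then
$\P(N>0)=A_{q+q'}$ and $\E N=\binom{q+q'}q^\kappa Q^{-qq'}A_qA_{q'}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cuts}
1\le\frac{\E N}{\P(N>0)}=\frac{\alpha_q\alpha_{q'}}{\alpha_{q+q'}}
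\le\frac{\E N^2}{\E N}.
\end{equation}
By Fekete's lemma, $\alpha=\lim\alpha_q^{1/q}$ exists and equals
$\inf\alpha_q^{1/q}$.

Now take $q'=q$, with $M=pq$ large, and let $r=qM^{-2/5}$. Call two cuts
\emph{near} if they share at least $q-r$ rows and at least $q-r$ columns. Each
cut is near at most $(eq/r)^{4r}$ cuts.

Suppose that $\sigma$ and $\sigma'$ begin with cuts that are not near. By symmetry
we may assume that more than $r$ rows lie in the first half of $\sigma'$ and in
the second half of $\sigma$. A row with positions $i$ in $\sigma$ and $i'$ in
$\sigma'$ contains at least $i-i'$ elements of $U_{\sigma'}\setminus U_\sigma$, so
$|U_\sigma\cup U_{\sigma'}|\ge\binom{2q}2+r^2/2$. By Lemma~\ref{Lcover}, the
pairs of cuts that are not near contribute to $\E N^2$ at most
\[
M^{O(q)}e^{-qM^{1/5}/2}Q^{-\binom{2q}2}\le Q^{-\binom{2q}2}\le\E N.
\]
Thus \eqref{cuts} gives
$\alpha_q^2/\alpha_{2q}\le1+(eq/r)^{4r}=\exp(O(qM^{-1/3}))$, that is,
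\[
\frac{\log\alpha_q}q-\frac{\log\alpha_{2q}}{2q}=O\bigl((pq)^{-1/3}\bigr).
\]
Summing over $q,2q,4q,\dots$ proves \eqref{rate}.

Since $\alpha_q\ge q!^{-\kappa}$, \eqref{rate} with $q=\ceil{C/p}$ gives
$\alpha\ge cp^\kappa$. With $g=\floor{1/p}$ we also have
$\alpha\le\alpha_g^{1/g}\le Q^{(g-1)/2}(e/g)^\kappa=O(p^\kappa)$. As
$\theta\omega/p^2=\alpha/p^\kappa$, the bounds on this ratio follow after
enlarging $C$.

Finally, for $\kappa=1$, $A_q$ is the probability that a random digraph on $q$
vertices with arc probability $p$ is acyclic. The following computation is
classical \cite{Rob,Sta}. Inclusion--exclusion over sets of sources gives
$\sum_j(-1)^j\binom qjp_0^{j(q-1)}A_{q-j}=0$ for $q\ge1$, where $A_0=1$. This says
that $\sum_q\alpha_qx^q$ is the reciprocal of the entire function
\eqref{defexp}. By Pringsheim's theorem its radius of convergence $1/\alpha$
equals $\rho$.
\end{proof}

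\section{Proof of upper bound}\label{Supper}

We first introduce quantities used for both bounds. The hypotheses give
$\bar u_i\le(1-\eta)b$ and $\bar u_1+\bar u_2\le b$. Hence, using
Lemma~\ref{Ltheta} to bound $G$,
\begin{equation}\label{sizes}
\sqrt\eta\,b\le v\le b,\qquad v\le\bar d\le2b,\qquad t=\bar k+O(p^{-1}\log K).
\end{equation}
This proves the last assertion of Theorem~\ref{T2}.

Let $\eps=K^{-1/7}$, and let $k$ be an integer with $|k-t|\le2/p$. Then
$b+v/2\le k\le3b$. Put
\[
m=\ceil{K^{1/3}/p},\qquad u_i=m\floor{\bar u_i/m},\qquad d=k-u_1-u_2,\qquad
\ell_i=u_i+d.
\]
Note that $m^2=O(K^{-1/3}b/p)$ and $d=\bar d+O(m)\ge v/2$. Divide $[1,k]$ into
consecutive intervals $V_1,V_0,V_2$ of lengths $u_1,d,u_2$, and let
$I_0=V_1\cup V_0$ and $J_0=V_0\cup V_2$. For $I,J\subseteq[1,k]$ define
\begin{align*}
z(I,J)&=\#\{(i,j)\in I\times J:i<j\},\\
H(I,J)&=a_1|I|+a_2|J|-\gamma|I\cap J|-z(I,J),
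\end{align*}
and write $H_0=H(I_0,J_0)$.

Let $s=|I\cup J|$, $x=|I\setminus J|$ and $y=|J\setminus I|$. List the classes
$I\setminus J$, $I\cap J$, $J\setminus I$ in this order, and call a pair $i<j$ in
$I\cup J$ an \emph{inversion} if $i$ lies in a later class than $j$. If there are
$\iota$ inversions, then $z(I,J)=\binom s2-\binom x2-\binom y2-\iota$. Since
$a_1|I|+a_2|J|-\gamma|I\cap J|=bs-(b-a_1)x-(b-a_2)y$, we obtain
\begin{equation}\label{Hineq}
H(I,J)\ge h(s,x,y)+\tfrac12|I\cap J|+\iota,
\end{equation}
where
\begin{equation}\label{hdef}
\begin{split}
h(s,x,y)&=bs-\bar u_1x-\bar u_2y-\tfrac12(s^2-x^2-y^2)\\
&=\tfrac12\bigl(v^2-(s-b)^2+(x-\bar u_1)^2+(y-\bar u_2)^2\bigr).
\end{split}
\end{equation}
Equality holds in \eqref{Hineq} for $(I_0,J_0)$, because $u_i=0$ when $b<a_i$.
Hence
\begin{equation}\label{H0}
H_0=h(k,u_1,u_2)+d/2=v(\bar k-k)+\bar d/2+O(m^2).
\end{equation}
Finally, define
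\begin{equation}\label{Phi}
\Phi=\frac{Q^{H_0}}{p^{\ell_1+\ell_2}\,\ell_1!\,\ell_2!}\quad\text{(ordered)},
\qquad
\Phi=\frac{Q^{H_0}(\theta\omega)^d}{p^{\ell_1+\ell_2}\,u_1!\,u_2!}
\quad\text{(permuted)}.
\end{equation}

\begin{lemma}\label{LPhi}
We have $\logq\Phi=v(t-k)+O(K^{-1/3}b/p)$.
\end{lemma}

\begin{proof}
Let $j\in[0,k]$, and let $\bar\jmath\ge0$ be real with $\bar\jmath=j+O(m)$. By
Stirling's formula,
\[
-\logq(p^jj!)=\psi(j)+O(p^{-1}\log b)=\psi(\bar\jmath)+O(m^2).
\]
Here we used that $\log b\le\log K+1/p$, and that $y\log(e/y)$ changes by
$O(K^{1/3}\log K)$ between $y=pj$ and $y=p\bar\jmath$. By Lemma~\ref{Ltheta}, also
$(d-\bar d)\logq(\theta\omega/p^2)=O(m^2)$. Now \eqref{H0} and \eqref{Phi} give
$\logq\Phi=v(\bar k-k)+G+O(m^2)$.
\end{proof}

\begin{proof}[Proof of upper bound in Theorem~\ref{T2}]
Take $k=\floor{t+\eps/p}+1$. If $\tx\ge k$, some placement of size $k$ (increasing,
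in the ordered versions) yields a [special] triangular matrix. As in \cite{IJR},
we count only its corner $I_0\times J_0$. Let $\nu=z(I_0,J_0)$, so that
$Q^{H_0}=(pn_1)^{\ell_1}(pn_2)^{\ell_2}\omega^{-d}Q^{-\nu}$. In the ordered
versions,
\[
\P(\tx\ge k)\le\binom{n_1}{\ell_1}\binom{n_2}{\ell_2}\omega^{-d}Q^{-\nu}\le\Phi.
\]
In the permuted versions we choose, as unordered sets, the rows for $V_1$ and for
$V_0$, and the columns for $V_0$ and for $V_2$. The part $V_0\times V_0$ must be
permuted [special] triangular, and the other $\nu-\binom d2$ entries must vanish.
By \eqref{rate},
\[
\P(\tx\ge k)\le\frac{n_1^{\ell_1}n_2^{\ell_2}}{u_1!\,u_2!\,d!^2}\,
Q^{\binom d2-\nu}P_d=\Phi\,\frac{\theta_d}{\theta^d}
\le\Phi\,Q^{O(K^{-1/3}b/p)}.
\]
In all versions, Lemma~\ref{LPhi} and \eqref{sizes} yield
$\P(\tx\ge k)\le Q^{-c\eps b/p}\le e^{-cK^{6/7}}$.
\end{proof}

\section{Proof of lower bound}\label{Slower}

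Now take $k=\floor{t-\eps/(2p)}$, and put
\[
\Delta=p^{-1}b\log^2K=b^2K^{-1}\log^2K,\qquad
R=K^{1/3}\sqrt\Delta=bK^{-1/6}\log K.
\]
By \eqref{sizes} and \eqref{H0}, $|H_0|\le\Delta$. We write $A\lesssim B$ for
$A\le Q^{O(p^{-1}R\log K)}B$. This notation absorbs the factors $K^{O(R)}$,
$Q^{O(m\sqrt\Delta)}$ and $e^{O(bK^{-1/3})}$. Note also that $pn_i\ge e^{\eta K}$,
so $k/n_i\le3Ke^{-\eta K}$.

\begin{definition}
In the ordered versions, a \emph{frame} is a set consisting of one placement of
size $k$, with increasing rows and increasing columns. We require that exactly
$u_2$ of its rows be among the last $\floor{n_1/K}$ rows of $X$, and exactly
$u_1$ of its columns among the first $\floor{n_2/K}$ columns.

In the permuted versions, divide each of $V_1,V_0,V_2$ into intervals of lengths
between $m$ and $2m$, called \emph{blocks}. There are $O(K^{2/3})$ blocks. A
\emph{frame} is an equivalence class of placements of size $k$ under permuting the
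rows, and independently the columns, within each block.

A frame is \emph{good} if one of its placements yields a [special] triangular
matrix.
\end{definition}

Let $Z$ be the number of good frames; thus $Z>0$ implies $\tx\ge k$. All frames
are good with the same probability, so $\E Z^2/(\E Z)^2$ is the average over all
pairs of frames of
\[
\Gamma(F,F')=\frac{\P(F\text{ and }F'\text{ are good})}{\P(F\text{ is good})^2}.
\]
Fix $F$, and let $F'$ be a uniformly random frame. The \emph{overlap} $S$ is the
set of lines common to $F$ and $F'$. Let $I_S$ and $J_S$ be the sets of positions
in $F$ of its rows and of its columns. In the permuted versions, these are read
from a placement in which the lines of $S$ come first in each block. Put
\[
a(S)=a_1|I_S|+a_2|J_S|,\qquad H(S)=H(I_S,J_S),\qquad
\delta(S)=\delta(I_S,J_S),
\]
where $\delta(I,J)=|I\triangle I_0|+|J\triangle J_0|$. Since $I_0$ and $J_0$ are
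unions of blocks, every placement in $F$ gives the same value of $\delta(S)$. We
say that $F'$ is \emph{close} to $F$ if $|S|>b$ and there are $\sigma\in F$ and
$\sigma'\in F'$ with
\begin{equation}\label{close}
|U_\sigma\cap U_{\sigma'}|+\gamma|D_\sigma\cap D_{\sigma'}|\ge a(S)-\Delta.
\end{equation}

In the ordered versions let $W=\ell_1!\,\ell_2!$ and $Y=1$. In the permuted
versions let $\Pi$ be the product of $|B|!$ over the blocks $B\subseteq V_0$, and
let $W=u_1!\,u_2!\,\Pi^2$ and $Y=(\theta\omega)^{-d}\Pi^{-2}$. In all versions,
\begin{equation}\label{WY}
WYp^{\ell_1+\ell_2}=Q^{H_0}/\Phi.
\end{equation}

The argument rests on the next three lemmas, which we prove after deducing the
lower bound. The first says that the corner is a stable near-minimum of $H$.

\begin{lemma}\label{LH}
Let $I,J\subseteq[1,k]$.

\textup{(i)} If $|I\cup J|\le b$, then $H(I,J)\ge\eta b(|I|+|J|)/4$.

\textup{(ii)} If $|I|+|J|>b$, then $H(I,J)\ge H_0-O(m\sqrt\Delta)$. If moreover
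$H(I,J)\le\Delta$, then $\delta(I,J)=O(\sqrt\Delta)$ and
\begin{equation}\label{gaps}
\sum_{i\in I\cap J}\bigl(|[i+1,k]\setminus J|+|[1,i-1]\setminus I|\bigr)
=O(\Delta).
\end{equation}
\end{lemma}

\begin{lemma}\label{LG}
Suppose that $F$ and $F'$ have overlap $S$.

\textup{(i)} Always $\Gamma(F,F')\le Q^{a(S)-H(S)+O(m|S|)}$.

\textup{(ii)} If $|S|>b$ and $F'$ is not close to $F$, then
$\Gamma(F,F')\le K^{O(k)}Q^{a(S)-\Delta}$.

\textup{(iii)} If $\delta(S)=O(\sqrt\Delta)$, then
$\Gamma(F,F')\lesssim YQ^{a(S)-H(S)}$.
\end{lemma}

\begin{lemma}\label{LS}
Let $S$ be a set of lines of $F$.

\textup{(i)} The overlap equals $S$ with probability at most $K^{3|S|}Q^{-a(S)}$.

\textup{(ii)} The probability that $F'$ is close to $F$, with overlap $S$, is zero
unless $|S|>b$ and $\delta(S)=O(\sqrt\Delta)$, and it is always
$\lesssim Wp^{\ell_1+\ell_2}Q^{-a(S)}$.
\end{lemma}

\begin{proof}[Proof of lower bound in Theorem~\ref{T2}]
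We split the mean of $\Gamma(F,F')$ over $F'$ into three parts.

By part (i) of the three lemmas, each overlap with $|S|\le b$ contributes at most
$Q^{-\eta b|S|/5}\le e^{-\eta K|S|/5}$. Together these overlaps contribute at most
$(1+e^{-\eta K/5})^{2k}$.

By Lemmas \ref{LG}(ii) and \ref{LS}(i), the frames with $|S|>b$ that are not close
contribute at most $4^kK^{O(k)}Q^{-\Delta}\le Q^{-\Delta/2}$.

For the close frames there are $K^{O(R)}$ possible overlaps, by
Lemma~\ref{LS}(ii) and \eqref{elem}. By Lemmas \ref{LG}(iii) and \ref{LS}(ii),
then \eqref{WY} and Lemma~\ref{LH}(ii), each of them contributes
\[
\lesssim WYp^{\ell_1+\ell_2}Q^{-H(S)}=Q^{H_0-H(S)}/\Phi\lesssim1/\Phi.
\]
Lemma~\ref{LPhi} gives $\Phi\ge Q^{c\eps b/p}$, and $R\log K=o(\eps b)$ as
$K\to\infty$. Adding the three parts, we obtain
\begin{equation}\label{second}
\frac{\E Z^2}{(\E Z)^2}\le\exp\bigl(2ke^{-\eta K/5}\bigr)+e^{-cK^{6/7}}.
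\end{equation}

If $p\ge K^{-2}$, then $k\le3K^3$, and Chebyshev's inequality gives
$\P(\tx<k)=O(e^{-cK^{6/7}})$.

Suppose that $p<K^{-2}$, so that $k>K^3$. By \eqref{second},
\[
\P(\tx\ge k)\ge(\E Z)^2/\E Z^2\ge\tfrac12\exp\bigl(-2ke^{-\eta K/5}\bigr).
\]
The rows of $X$ are independent, changing one row changes $\tx$ by at most $1$,
and the event $\tx\ge k$ is certified by $k$ rows. Under these conditions,
Talagrand's inequality \cite[Theorem~2.29]{JLR} states that
\[
\P(\tx\le k-s)\P(\tx\ge k)\le e^{-s^2/(4k)},\qquad s\ge0.
\]
Take $s=\eps/(2p)$. Since $pk\le3K$, we have $s^2/(4k)\ge k\eps^2/(144K^2)$, and
hence
\[
\P(\tx\le k-s)\le2e^{-ck\eps^2/K^2}\le2e^{-cK^{5/7}}.
\]
Moreover, $\tx<\floor{t-\eps/p}$ implies $\tx\le k-s$.

In both cases the failure probabilities here and in Section~\ref{Supper} add up to
less than $e^{-\sqrt K}$, and Theorem~\ref{T2} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LH}]
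We use the notation of \eqref{Hineq}.

(i) Suppose that $0<s\le b$, and let $\tau=b/s\ge1$. The quadratic part of $h$ is
non-positive, since $x+y\le s$. Thus \eqref{hdef} gives
$\tau h(s,x,y)\ge h(b,\tau x,\tau y)\ge v^2/2$. Hence $H(I,J)\ge\eta bs/2$, and
$2s\ge|I|+|J|$.

(ii) Since $H_0\le\Delta$, we may assume that $H(I,J)\le\Delta$. Then $s>b$ by (i),
so $(k-b)^2-(s-b)^2\ge(k-s)v/2$. By \eqref{Hineq}--\eqref{H0},
\begin{multline}\label{stab}
H(I,J)-H_0\ge\frac v4(k-s)+\frac{(x-\bar u_1)^2+(y-\bar u_2)^2}2+\iota\\
+\frac{|I\cap J|-d}2-m^2.
\end{multline}
The left side is at most $2\Delta$, and $d+m^2\le\Delta$. Therefore
\[
k-s=O(\Delta/b),\qquad |x-u_1|+|y-u_2|=O(\sqrt\Delta),\qquad \iota=O(\Delta).
\]
As $\Delta/b\le\sqrt\Delta$, it follows that $|I\cap J|=d+O(\sqrt\Delta)$. Now
\eqref{stab} gives the lower bound on $H(I,J)$.

If $q$ elements of $I\setminus J$ are not among the $x$ smallest elements of
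$I\cup J$, then there are at least $q^2$ inversions. So $q=O(\sqrt\Delta)$, and
$I\setminus J$ differs from $V_1$ in $O(\sqrt\Delta)$ elements. The same holds for
$J\setminus I$ and $V_2$, whence $\delta(I,J)=O(\sqrt\Delta)$. Finally, every pair
counted in \eqref{gaps} is an inversion or has an element outside $I\cup J$. The
sum is thus at most $\iota+2k(k-s)=O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LG}]
Write $I=I_S$ and $J=J_S$, so that
$Q^{a(S)-H(S)}=Q^{z(I,J)}\omega^{|I\cap J|}$. In the ordered versions, with
$F=\{\sigma\}$ and $F'=\{\sigma'\}$, all three parts follow from
\[
\Gamma(F,F')\le Q^{|U_\sigma\cap U_{\sigma'}|}\omega^{|D_\sigma\cap D_{\sigma'}|}
\le Q^{z(I,J)}\omega^{|I\cap J|}.
\]

Consider the permuted versions. The frame $F$ is good exactly when its diagonal
blocks are permuted [special] triangular and all entries above these blocks vanish.
These conditions concern disjoint sets of entries. Given the \emph{common
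entries}, those whose row and column both lie in $S$, the two frames are good
independently. Hence
\begin{equation}\label{prod}
\Gamma(F,F')\le Q^{z'}\prod_B\Gamma_B.
\end{equation}
Here $z'\le z(I,J)$ counts the pairs $(i,j)\in I\times J$ with $i$ in an earlier
block than $j$, and $\Gamma_BP_{|B|}$ is the largest conditional probability, given
the common entries, that the diagonal block $B$ of $F$ is permuted [special]
triangular.

Let $q=|B|$, $x=|I\cap B|$, $y=|J\cap B|$ and $w_B=\min(x,y)$. By the choice of
$I_S$ and $J_S$, $\sum_Bw_B=|I\cap J|$. We show that
\begin{align}
\Gamma_B&\le Q^{2mw_B}(2\omega)^{w_B}\exp\bigl(3(x+y)K^{-1/3}\bigr),\label{blockA}\\
\Gamma_B&\le(K/\omega)^{q-w_B}\,Q^{\binom q2}\,q!^{-2}\,\theta^{-q}.\label{blockB}
\end{align}
For $\tp$, the event in question is preserved when entries are changed to $0$, so
$\Gamma_B\le Q^{xy}\le Q^{2mw_B}$. Also $\Gamma_B\le1/P_q$, which gives
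\eqref{blockB} because $\theta_q\ge\theta^q$.

For $\tps$, there are $q-w_B$ parallel lines of the block without common entries.
Each must contain a $1$, which has probability at most $qp_1\le K/\omega$. This
gives \eqref{blockB}. For \eqref{blockA}, fix the common entries and sum over the
perfect matching $\mu$ that forms the diagonal. If $\mu$ uses $j$ common entries,
its term is at most $p_1^{q-j}Q^{xy}A_q$, with $A_q$ as in Lemma~\ref{Ltheta}. The
term vanishes unless these $j$ entries form the only perfect matching of non-zero
entries between their rows and their columns. So at most
$\binom xj\binom yj(q-j)!$ such terms are non-zero. Since $P_q=q!\,p_1^qA_q$ and
$p_1=p/\omega$, we get
\[
\Gamma_B\le Q^{xy}\sum_{j\le w_B}\binom xj\binom yj\frac{(q-j)!}{q!\,p_1^j}
\le Q^{xy}(2\omega)^{w_B}\sum_{j\ge0}\frac1{j!}\Bigl(\frac{e(x+y)}{pq}\Bigr)^j.
\]
This proves \eqref{blockA}, as $pq\ge K^{1/3}$.

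Part (i) follows from \eqref{prod} and \eqref{blockA}. For (iii), use
\eqref{blockB} for the blocks in $V_0$ and \eqref{blockA} for the others, together
with
\begin{gather*}
\sum_{B\subseteq V_0}(|B|-w_B)+\sum_{B\not\subseteq V_0}w_B\le\delta(S),\\
z'+\sum_{B\subseteq V_0}\binom{|B|}2\le z(I,J)+2m\,\delta(S).
\end{gather*}

For $\tp$, part (ii) follows from Lemma~\ref{Lcover} and
$\P(F\text{ is good})\ge Q^{-\binom k2}$. For $\tps$, let $\mu$ range over the
$N=\prod_B|B|!$ diagonals $D_\sigma$ with $\sigma\in F$. Let $E_\mu$ be the event
that $X$ vanishes on $U_\sigma$ for some $\sigma\in F$ with $D_\sigma=\mu$, and
define $\mu'$ and $E'_{\mu'}$ likewise for $F'$. Uniqueness of the matching gives
$\P(F\text{ is good})\ge Np_1^kQ^{-\binom k2}$. Conditioning entries to be $1$
cannot make $E_\mu\cap E'_{\mu'}$ more likely, so
\[
\P(F\text{ and }F'\text{ are good})\le
\sum_{\mu,\mu'}p_1^{2k-|\mu\cap\mu'|}\,\P(E_\mu\cap E'_{\mu'}).
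\]
Apply Lemma~\ref{Lcover} to each term. Since \eqref{close} fails for all
$\sigma,\sigma'$, we obtain
\[
\Gamma(F,F')\le K^{O(k)}Q^{a(S)-\Delta}\cdot
N^{-2}\sum_{\mu,\mu'}p^{-|\mu\cap\mu'|}.
\]
By \eqref{elem}, a uniformly random $\mu$ contains a given $j$-element subset of
$\mu'$ with probability at most $(e/m)^j\le p^j$. Summing over the subsets of
$\mu'$ shows that the last average is at most $2^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LS}]
The rows and the columns of $F'$ are chosen independently. In every version, $j$
given rows all belong to $F'$ with probability at most
$(k/\floor{n_1/K})^j\le(K^3Q^{-a_1})^j$. The corresponding bound holds for
columns, and (i) follows.

For (ii), suppose that $F'$ is close to $F$, and take $\sigma,\sigma'$ satisfying
\eqref{close}. Let $(I,J)$ and $(I',J')$ be the positions of the lines of $S$ in
$\sigma$ and in $\sigma'$. Since $|D_\sigma\cap D_{\sigma'}|\le|I\cap J|$,
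\[
H(I,J)+\bigl(z(I,J)-|U_\sigma\cap U_{\sigma'}|\bigr)\le\Delta,
\]
and the term in parentheses is non-negative. The same holds for $(I',J')$. Thus
all conclusions of Lemma~\ref{LH}(ii) apply to both pairs. In particular
$\delta(S)=O(\sqrt\Delta)$, and since $H\ge-O(\Delta)$ for both pairs,
\begin{equation}\label{symdiff}
z(I,J)+z(I',J')-2|U_\sigma\cap U_{\sigma'}|=O(\Delta).
\end{equation}

In the ordered versions, let $j=|I_0\setminus I_S|$ and $j'=|I_S\setminus I_0|$. The
first $\ell_1$ rows of $F'$ form a uniformly random $\ell_1$-subset of a set of at
least $n_1(1-1/K)$ rows. By \eqref{elem}, the probability that $F'$ contains the
rows of $S$ is at most
\[
\frac{\ell_1!}{j!}\bigl(n_1(1-1/K)-k\bigr)^{j-\ell_1}
\Bigl(\frac{K^3}{pn_1}\Bigr)^{j'}
\lesssim\ell_1!\,p^{\ell_1}Q^{-a_1|I_S|}.
\]
Multiplying by the corresponding bound for columns proves (ii) for these versions.

In the permuted versions, the \emph{row zones} are $V_1$ and the blocks in $V_0$,
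and the \emph{column zones} are $V_2$ and the blocks in $V_0$. A row of $F$ in a
row zone, or a column of $F$ in a column zone, is \emph{kept} if it belongs to
$F'$ and lies in the same zone there. Otherwise it is \emph{lost}.

\begin{claim}
If $F'$ is close to $F$, then $O(R)$ lines are lost.
\end{claim}

We prove this for rows; for columns, transpose and reverse the order of the
positions. At most $\delta(S)$ lost rows lie outside $S$. For a row of $S$ with
positions $i$ in $\sigma$ and $i'$ in $\sigma'$, let
\[
f=|J\cap[i+1,k]|,\qquad f'=|J'\cap[i'+1,k]|.
\]
These numbers count its common entries in $U_\sigma$ and in $U_{\sigma'}$. By
\eqref{symdiff}, the sum of $|f-f'|$ over the rows of $S$ is $O(\Delta)$. Hence
only $O(\sqrt\Delta)$ rows have $|f-f'|>\sqrt\Delta$. Since
$\delta(I,J)=O(\sqrt\Delta)$,
\[
f=k-\max(i,u_1)+O(\sqrt\Delta),
\]
and similarly for $f'$. If $|f-f'|\le\sqrt\Delta$ and exactly one of $i,i'$ lies in
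$V_1$, the other is therefore within $O(\sqrt\Delta)$ of $u_1$. This accounts for
$O(\sqrt\Delta)$ rows. Rows with $i,i'\in V_1$ are kept.

Among the rows with $i,i'>u_1$, all but $O(\sqrt\Delta)$ have $i\in I\cap J$ and
$i'\in I'\cap J'$. For these,
\[
|i-i'|\le|f-f'|+|[i+1,k]\setminus J|+|[i'+1,k]\setminus J'|,
\]
so by \eqref{gaps} the sum of $|i-i'|$ over them is $O(\Delta)$. Let
$\xi=K^{-1/3}\sqrt\Delta$. Only $O(\Delta/\xi)=O(R)$ of these rows have
$|i-i'|>\xi$. If $|i-i'|\le\xi$ and $i,i'$ lie in different blocks, then $i$ is
among the first or last $\floor\xi$ positions of its block. There are
$O(K^{2/3}\xi)=O(R)$ such positions, and the claim follows.

By the claim, there are $K^{O(R)}$ choices for the set of lost rows. Fix one, with
$j_V$ rows in the zone $V$ and $j=O(R)$ rows in all. The kept rows can be given
positions in their zones in $\prod_V|V|!/j_V!$ ways. Each of the other
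$|I_S|-\ell_1+j=O(R)$ rows of $S$ has at most $k\le3K/p$ possible positions. A
uniformly random placement realizes a given assignment with probability at most
$(n_1-k)^{-|I_S|}$. There are $O(K^{2/3})$ zones, so \eqref{elem} gives
$\prod_V1/j_V!\lesssim p^j$. Thus the probability for this choice is
\[
\lesssim u_1!\,\Pi\,p^j\,p^{-(|I_S|-\ell_1+j)}n_1^{-|I_S|}
=u_1!\,\Pi\,p^{\ell_1}Q^{-a_1|I_S|}.
\]
Sum over the choices of lost rows and multiply by the corresponding bound for
columns to obtain (ii).
\end{proof}

\section{Proof of the special cases}\label{Scor}

\begin{proof}[Proof of Theorem~\ref{T1}]
Here $a_1=a_2=a=L+\logq p$, the number $\gamma$ is constant, and $K$ is of order
$\log n$. For large $n$ we have $\bar u_i=a-\gamma$ and $v=\sqrt{2a^2-\gamma^2}$.
Hence $\bar k=(2+\sqrt2)a-\gamma+o(1)$ and $\bar d=\sqrt2L+O(1)$. In the ordered
and permuted versions, respectively,
\begin{align*}
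G/v&=\frac12+(2+\sqrt2)\logq\frac e{(1+\sqrt2)pL}+o(1),\\
G/v&=\frac12+\sqrt2\logq\frac e{pL}+\logq\frac{\theta}{p^2}+\gamma+o(1).
\end{align*}
In each version this gives $t=t^*_n+o(1)$.

Given $\eps>0$, choose $\lambda>1$ with $(2+\sqrt2)\logq\lambda<\eps/2$, and let
$N_j=\ceil{\lambda^j}$. The failure probabilities in Theorem~\ref{T2} are summable
along $N_j$. By the Borel--Cantelli lemma, almost surely the asserted bounds hold
with $\eps/2$ for $n=N_j$ and all large $j$. Now $\tx_n$ is non-decreasing in $n$,
$t_n^*$ is eventually increasing, and $t^*_{N_{j+1}}-t^*_{N_j}<\eps/2$ for large
$j$. The bounds with $\eps$ follow for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
In each case Theorem~\ref{T2} applies with a fixed $\eta$ and $K\to\infty$, so
w.h.p.\ $\tx=(1+o(1))(b+v)$.

In (i) we have $b\sim a_1+a_2$, $\bar u_1\sim a_2$ and $\bar u_2\sim a_1$. Hence
$v\sim\sqrt{2a_1a_2}$.

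In (ii), $\omega=1$. With $a=\logq(np)$ we have $\bar u_i=a$ and
$\bar d=v=\sqrt2a$, so
\[
t=(2+\sqrt2)a+\sqrt2\logq\frac e{pa}-\logq(p\rho)+\frac12.
\]
It remains to use $pa\sim\log(np)$ and the known fact that $p\rho\to1/e$ as
$p\to0$; see \cite[Section~4]{DPRRW}.

In (iii), measured in units of $\logq n\sim n^\beta\log n$, we have
$a_i=1-\beta$. In the same units $\gamma=\beta$ for $\ts$, and $\gamma=0$ in the
other versions. Substituting into $b+v$ gives the stated constants.
\end{proof}

\end{document}
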